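# The Padé formulas for reduced Aztec diamonds and hexagons follow from Cramer's rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Claeys expressed the weighted number of domino tilings of an Aztec diamond with a corner removed in terms of Padé approximants. They gave a similar formula, with Hermite–Padé approximants, for lozenge tilings of a hexagon with a corner removed. Their proof uses determinantal point processes, Fredholm determinants and Riemann–Hilbert problems. We prove both theorems by finite linear algebra. An approximant gives, by an explicit formula, a multiple of one column of the inverse Kasteleyn matrix of the reduced region. Each theorem is then Cramer's rule.

## 1. Introduction

We write $[z^i]g$ for the coefficient of $z^i$ in $g$.

### The two theorems

The Aztec diamond $A_N$ is the union of the unit lattice squares contained in $\{|x|+|y|\le N+1\}$. For $1\le m\le N$ and $1\le k\le m+1$, the *reduced diamond* $A_N^{m,k}$ consists of the squares of $A_N$ contained in
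$$\{y\le\max(2m-1-N-x,\ x-2m-1+N+2k)\}.$$
Give weight $a>0$ to vertical dominoes and weight $1$ to horizontal ones. The weight of a tiling is the product of the weights of its tiles. Let $F_N$ and $F_N^{m,k}$ be the total weights of the tilings of $A_N$ and $A_N^{m,k}$.

**Theorem A** (Charlier–Claeys [1, Theorem 1.1]). *For $1\le k\le m\le N$ there is a unique pair of polynomials $p,q$ with $q(0)=1$ such that*
$$\deg p\le m-k,\qquad \deg q\le k-1,\qquad (z+a)^m\ \text{ divides }\ p-z^{m-k}(1-az)^{N-m+1}q. \tag{1}$$
*Both degree bounds are attained. If $\kappa_k$ denotes the leading coefficient of $p$, then*
$$F_N^{m,k}=(1+a^2)^{N(N+1)/2}\prod_{j=k}^m\frac1{\kappa_j}\qquad(1\le k\le m+1).$$

Now let $L,M,N,r$ be positive integers with $M<L$ and $r<L$. Consider the hexagon
$$H=\{0\le x\le L,\quad 0\le y\le M+N,\quad M-L\le y-x\le N\}.$$
The lines on which $x$, $y$ or $y-x$ is an integer cut $H$ into triangles. A *lozenge* is a union of two adjacent triangles. Let $G$ be the number of lozenge tilings of $H$, and let $G^{r,k}$ be that of the *reduced hexagon* $H\cap\{y\le\max(k,x+k-r)\}$. Put
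$$k_-=\max(N,\ N-L+M+r),\qquad k_+=N-1+\min(M,r).$$

**Theorem B** (Charlier–Claeys [1, Theorem 1.6]). *Let $k_-\le k\le k_+$ and $e=L-M-N+k-r$. There is a unique triple of polynomials $q,p,P$ with $[z^e]P=1$ such that*
$$\begin{gathered}\deg q\le M-1,\qquad \deg p\le N-1+r-k,\qquad \deg P\le e,\\ (1+z)^L\ \text{ divides }\ q-z^{M+N}P+(1+z)^{L-r}z^kp.\end{gathered}\tag{2}$$
*Writing $p_k$ for this $p$, we have*
$$G^{r,k}=G\prod_{j=k}^{k_+}\frac1{p_j(0)}.$$

The value of $G$ is given by MacMahon's product formula, which plays no role in the proof.

### Previous work

The formula $F_N=(1+a^2)^{N(N+1)/2}$ is due to Elkies, Kuperberg, Larsen and Propp [7]. Colomo and Pronko [5] introduced the reduced diamonds and studied them through Hankel determinants.

Theorems A and B are the two main results of [1], and the proof given there is the only one I know of. It has four stages.

1. The tiling count is written as a Fredholm determinant, using the correlation kernels of Johansson [9] and of Duits and Kuijlaars [6].
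2. A Fourier conjugation and an operator factorization turn the kernel into an integrable one.
3. The theory of Its, Izergin, Korepin and Slavnov [8] expresses ratios of the determinants through a Riemann–Hilbert problem.
4. That problem is solved in terms of the approximants.

The later papers [2] and [4] also work with Riemann–Hilbert problems. The first derives asymptotics, and the second treats gaps on several lines.

### What is new

We replace all four stages by one explicit formula for each model, namely (4) and (9) below. These formulas turn an approximant into a function annihilated by the Kasteleyn matrix of the reduced region at every cell but one. Cramer's rule then gives the counting formula, together with the existence and uniqueness of the normalized approximant.

The proof occupies Sections 2–4 and is self-contained. It uses no lattice paths, correlation kernels or contour integrals, and it evaluates no determinant. Even the formula for $F_N$ is not assumed: it comes out of the case $m=k=1$. An independent appendix shortens the proof of the general Riemann–Hilbert identity of [1].

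The tools are classical. The lemma in Section 2 is Kasteleyn's theorem [10] combined with the one-tile case of Kenyon's formula [11]. Encoding a Kasteleyn matrix as multiplication of polynomials is also a known device; see Okounkov [12] for lozenges and the generating functions of Chhita and Young [3] for dominoes.

## 2. Cramer's rule for tilings

Let $R$ be $A_N$ or $H$. Colour its cells (squares or triangles) black and white so that adjacent cells have different colours. A *tile* is a pair $wb$ of adjacent cells, with $w$ white and $b$ black. The adjacency graph of the cells is a plane graph, whose bounded faces have length $4$ for $A_N$ and length $6$ for $H$. Write $Z(\Omega)$ for the total weight of the tilings of a subregion $\Omega$.

A *Kasteleyn matrix* $K$ has entry $K(w,b)=\pm(\text{weight of }wb)$ for each tile, and all other entries zero. The signs around each bounded face of length $2\ell$ must multiply to $(-1)^{\ell+1}$. For a function $f$ on the black cells of $R$, put $(Kf)(w)=\sum_bK(w,b)f(b)$.

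**Lemma.** *Let $\Omega$ be obtained from $R$ by deleting disjoint tiles. Let $wb$ be a tile in $\Omega$ such that $K(w,b)=1$ and $\Omega\setminus wb$ can be tiled. Suppose that $f$ vanishes outside $\Omega$, and that $Kf$ vanishes at every white cell of $\Omega$ other than $w$. Then*
$$f(b)\,Z(\Omega)=(Kf)(w)\,Z(\Omega\setminus wb).$$
*If either side is zero, then $f=0$.*

*Proof.* Let $K_\Omega$ be the submatrix of $K$ indexed by the cells of $\Omega$, with $w$ and $b$ listed first. The nonzero terms in the expansion of $\det K_\Omega$ are, up to sign, the weights of the tilings of $\Omega$.

We recall why all these terms have the same sign. Two tilings differ along disjoint cycles. Suppose such a cycle has length $2\ell$, with $V$ vertices, $E$ edges and $\Phi$ faces in its interior. Then $V-E+\Phi=1$ by Euler's formula. Also $V$ is even, because the enclosed cells are paired off by tiles, possibly deleted ones. The half-lengths of the enclosed faces add up to $\ell+E$. So the signs along the cycle multiply to $(-1)^{\ell+E+\Phi}=(-1)^{\ell+1}$. This cancels the sign of the $\ell$-cycle by which the two permutations differ there.

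Since $K(w,b)=1$, every term of $\det K_{\Omega\setminus wb}$ is a term of $\det K_\Omega$. Hence $\det K_\Omega=\pm Z(\Omega)$ and $\det K_{\Omega\setminus wb}=\pm Z(\Omega\setminus wb)$ with the same sign, and both are nonzero. By hypothesis, $K_\Omega f=((Kf)(w),0,\dots,0)^T$. Both assertions now follow from Cramer's rule. ∎

## 3. Proof of Theorem A

Put $n=N-m+1$.

### Coordinates

Label the square with centre $(x,y)$ by $(X,Y)=(N-x-y,\ N+x-y)$. The labels of the squares of $A_N$ are the integer points of $[0,2N]^2$ with $X+Y$ odd. We name them
$$b_{t,i}=(2t,\,2i+1)\quad(0\le t\le N,\ 0\le i<N),\qquad w_{t,i}=(2t+1,\,2i)\quad(0\le t<N,\ 0\le i\le N).$$
The horizontal neighbours of $w_{t,i}$ are $b_{t,i}$ on the right and $b_{t+1,i-1}$ on the left. Its vertical neighbours are $b_{t,i-1}$ and $b_{t+1,i}$. Let $d_{t,i}$ be the horizontal domino $w_{t,i}b_{t,i}$.

The squares missing from $A_N^{m,k}$ are those with $X\le 2n-1$ and $Y\le 2(m-k)+1$. That is,
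$$A_N^{m,k}=A_N\setminus\{d_{t,i}:\ t<n,\ i\le m-k\}.$$
The all-horizontal tiling of $A_N$ contains every $d_{t,i}$ with $t+i<N$, since these fill the upper half. It therefore contains all the deleted dominoes, so $A_N^{m,k}$ can be tiled.

Define $K$ by
$$(Kf)(w_{t,i})=f(b_{t,i})-af(b_{t,i-1})-f(b_{t+1,i-1})-af(b_{t+1,i}),$$
omitting cells outside $A_N$. Each face has two negative vertical edges and two horizontal edges of opposite signs, so $K$ is a Kasteleyn matrix.

A function $f$ on the black cells is the same thing as a list of polynomials $f_0,\dots,f_N$ of degree less than $N$, via $f(b_{t,i})=[z^i]f_t$. In this notation,
$$(Kf)(w_{t,i})=[z^i]\big((1-az)f_t-(z+a)f_{t+1}\big).\tag{3}$$

### One domino separates consecutive regions

Fix $1\le k\le m$, and put $s=m-k$ and $\Omega=A_N^{m,k+1}$. Thus $\Omega$ is $A_N$ without the dominoes $d_{t,i}$ with $t<n$ and $i<s$.

For $t<n-1$, the only neighbours of $w_{t,s}$ in $\Omega$ are $b_{t,s}$ and $b_{t+1,s}$. Deleting $d_{n-1,s}$ therefore forces $d_{n-2,s},\dots,d_{0,s}$ in turn, and what remains is $A_N^{m,k}$. Hence
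$$Z(\Omega)=F_N^{m,k+1},\qquad Z(\Omega\setminus d_{n-1,s})=F_N^{m,k}>0.$$

### The approximant solves the Kasteleyn equation

Let $(p,q)$ be any solution of (1), with no condition on $q(0)$. Then
$$z^s(1-az)^nq-(z+a)^mh=p$$
for some polynomial $h$, and comparing degrees gives $\deg h<n$. Define
$$f_t=\begin{cases}(1-az)^t\,(z+a)^{n-1-t}\,z^sq,&0\le t<n,\\[2pt](1-az)^{t-n}\,(z+a)^{N-t}\,h,&n\le t\le N.\end{cases}\tag{4}$$
These polynomials have degree at most $m+n-2=N-1$. Those with $t<n$ are divisible by $z^s$, so $f$ vanishes outside $\Omega$. Also $f(b_{n-1,s})=q(0)$. Directly from (4),
$$(1-az)f_t-(z+a)f_{t+1}=\begin{cases}p,&t=n-1,\\0,&t\ne n-1.\end{cases}$$
We have $\deg p\le s$, and the cells $w_{n-1,i}$ with $i<s$ are not in $\Omega$. So by (3), $Kf$ vanishes at every white cell of $\Omega$ except $w_{n-1,s}$, where it equals $[z^s]p$. The Lemma gives
$$q(0)\,F_N^{m,k+1}=\big([z^s]p\big)\,F_N^{m,k}.\tag{5}$$
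It also shows that $q(0)=0$ implies $f=0$, hence $q=h=0$ and $p=0$.

Now (1) is a system of $m$ homogeneous linear equations in $m+1$ unknown coefficients, so it has a nonzero solution. As $q(0)=0$ only for the zero solution, exactly one solution has $q(0)=1$. For it, (5) shows that $[z^s]p>0$. Thus $\deg p=s$ and
$$\kappa_k=F_N^{m,k+1}/F_N^{m,k}.\tag{6}$$
Since $A_N^{m,m+1}=A_N$, multiplying these ratios gives $F_N^{m,k}=F_N\prod_{j=k}^m\kappa_j^{-1}$.

### The value of $F_N$

Take $m=k=1$. Then $q=1$ and $p=(1+a^2)^N$, so (6) reads $F_N=(1+a^2)^NF_N^{1,1}$. In $A_N^{1,1}$ the horizontal dominoes $w_{N-1,i+1}b_{N,i}$ are forced for $i=0,\dots,N-1$ in turn, and a translate of $A_{N-1}$ remains. Hence $F_N=(1+a^2)^NF_{N-1}$ with $F_0=1$, which gives $F_N=(1+a^2)^{N(N+1)/2}$. The counting formula is proved.

### The degree of $q$

The $(s+1)$-st derivative of $z^s(1-az)^nq$ is a nonzero polynomial of degree $n-1+\deg q$. By Rolle's theorem it has at least $n-1$ zeros in $[0,1/a]$, counted with multiplicity. By (1) it vanishes at $-a$ to order at least $m-s-1=k-1$. Hence $\deg q=k-1$. ∎

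## 4. Proof of Theorem B

### Coordinates

Let $w_{t,i}$ and $b_{t,i}$ be the triangles to the left and to the right of the edge $\{t\}\times[i,i+1]$. Let $d_{t,i}$ be the lozenge $w_{t,i}b_{t,i}$. The cells of $H$ are those with
$$0\le i<M+N,\qquad M-L\le i-t<N,$$
where $0<t\le L$ for white cells and $0\le t<L$ for black cells. Define $K$ by
$$(Kf)(w_{t,i})=f(b_{t,i})-f(b_{t-1,i})-f(b_{t-1,i-1}),$$
omitting cells outside $H$. Each face has two edges in each of the three directions, so $K$ is a Kasteleyn matrix.

Every omitted cell has the form $b_{t,-1}$, or $b_{t,t+N}$, or $b_{L,i}$ with $M\le i<M+N$. Suppose that $f_0,\dots,f_L$ are polynomials whose coefficients vanish at these positions:
$$\deg f_t<t+N,\qquad [z^i]f_L=0\quad(M\le i<M+N).\tag{7}$$
Then the function $f(b_{t,i})=[z^i]f_t$ on the black cells of $H$ satisfies
$$(Kf)(w_{t,i})=[z^i]\big(f_t-(1+z)f_{t-1}\big)\tag{8}$$
at every white cell of $H$.

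### One lozenge separates consecutive regions

Let $k_-\le k\le k_++1$. The reduced hexagon is obtained by deleting the corner
$$C_k=\{d_{t,i}\subset H:\ i\ge k,\ i-t\ge k-r\},$$
which is empty when $k=k_++1$.

The hexagon is a union of three parallelograms with common vertex $(L-M,N)$, each tiled by translates of a single lozenge. The upper one, $H\cap\{y\ge N,\ y-x\ge M+N-L\}$, is tiled by lozenges $d_{t,i}$. It contains $C_k$ because $k\ge k_-$. Hence $G^{r,k}>0$.

Let $\Omega_k$ be $H$ with only the lozenges $d_{r,i}$, $i\ge k$, deleted. In a tiling of $\Omega_k$, every other lozenge $d_{t,i}$ of $C_k$ is forced, by induction on $|t-r|$:

- If $t>r$, the other two neighbours $b_{t-1,i}$ and $b_{t-1,i-1}$ of $w_{t,i}$ lie in $C_k$ or outside $H$.
- If $t<r$, the same holds for the other two neighbours $w_{t+1,i}$ and $w_{t+1,i+1}$ of $b_{t,i}$.

Thus $Z(\Omega_k)=G^{r,k}$. For $k\le k_+$ we have $\Omega_k=\Omega_{k+1}\setminus d_{r,k}$.

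### The approximant solves the Kasteleyn equation

Fix $k_-\le k\le k_+$. Let $(q,p,P)$ be any solution of (2), and put $c=[z^e]P$. Then
$$(1+z)^Lh+(1+z)^{L-r}z^kp=z^{M+N}P-q$$
for some polynomial $h$. The right side is $cz^{L+k-r}$ plus terms of lower degree. Since $k-r<N$, comparing degrees gives $\deg h<N$. Define
$$f_t=\begin{cases}(1+z)^th,&0\le t<r,\\[2pt](1+z)^th+(1+z)^{t-r}z^kp,&r\le t\le L.\end{cases}\tag{9}$$
Then $\deg f_t<t+N$ and $f_L=z^{M+N}P-q$, so (7) holds.

Since $f_L=(1+z)^{L-r}f_r$, the polynomial $f_r$ is $cz^k$ plus terms of lower degree. So $f$ vanishes on $H\setminus\Omega_{k+1}$, and $f(b_{r,k})=c$.

The difference $f_t-(1+z)f_{t-1}$ equals $z^kp$ for $t=r$ and is zero otherwise. So by (8), $Kf$ vanishes at every white cell of $\Omega_{k+1}$ except $w_{r,k}$, where it equals $p(0)$. The Lemma gives
$$c\,G^{r,k+1}=p(0)\,G^{r,k}.$$
If $c=0$, the Lemma also gives $f=0$ on $H$, so $h=f_0=0$. Then $f_r=z^kp$ has degree less than $k$, so $p=0$. Hence $f_L=0$ and $P=q=0$.

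Now (2) is a system of $L$ homogeneous linear equations in $L+1$ unknown coefficients, and $c=0$ only for the zero solution. So exactly one solution has $c=1$, and it satisfies $p_k(0)=G^{r,k+1}/G^{r,k}$. Multiplying these ratios and using $G^{r,k_++1}=G$ proves the theorem. ∎

**Remark (holes).** The same argument gives the formula for hexagons with holes in [1, Theorem 6.1]. For a set $S$ of heights $i$ with $d_{r,i}\subset H$, let $G(S)$ count the tilings of $H\setminus\{d_{r,i}:i\in S\}$. Let $k\notin S$ be another such height, with $G(S\cup\{k\})>0$.

For $\deg h<N$, put $\alpha_i=[z^i](1+z)^rh$, and replace $z^kp$ in (9) by $-\lambda z^k-\sum_{i\in S}\alpha_iz^i$. Condition (7) becomes a system of $N$ linear equations for $h$. For any solution, the Lemma gives
$$(\alpha_k-\lambda)\,G(S)=-\lambda\,G(S\cup\{k\}),$$
and it gives $h=0$ if $\lambda=0$. So for $\lambda=1$ there is a unique solution, and $G(S\cup\{k\})/G(S)=1-\alpha_k$.

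## Appendix. The Riemann–Hilbert ratio identity

In [1], Theorems A and B are deduced from a general identity, [1, Theorem 4.2]. Nothing above uses it. It is useful for asymptotics [2], so we record a direct proof that avoids the theory of integrable operators. The notation is local to this appendix.

Let $\Sigma_1$ be the unit circle and $\Sigma_2$ a smooth simple closed curve strictly surrounding it, both positively oriented. For $g\in L^2(\Sigma_2)^d$ and $h\in L^2(\Sigma_1)^d$, put
$$\mathcal K(n,n')=\frac1{(2\pi i)^2}\int_{\Sigma_2}\int_{\Sigma_1}u^{-n-1}v^{n'}\,\frac{g(u)\cdot h(v)}{u-v}\,dv\,du\qquad(n,n'\in\mathbb Z).$$
Let $\Gamma=\sum_jc_j1_{[l_j,\infty)}$ be a finite sum, with $c_j\in\mathbb C$ and $l_j\in\mathbb Z$. The $\ell^2$-norm of $\mathcal K(n,\cdot)$ decays exponentially as $n\to+\infty$, so $\Gamma\mathcal K$ is trace class on $\ell^2(\mathbb Z)$.

We seek a matrix function $U$, analytic off $\Sigma_1\cup\Sigma_2$ with $L^2$ boundary values, such that $U(\infty)=I$ and
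$$U_+=U_-\begin{pmatrix}I&(c_jz^{l_j}h_\alpha)_{j,\alpha}\\0&I\end{pmatrix}\ \text{on }\Sigma_1,\qquad U_+=U_-\begin{pmatrix}I&0\\-(g_\alpha z^{-l_j})_{\alpha,j}&I\end{pmatrix}\ \text{on }\Sigma_2.$$

**Proposition.** *If $\det(1-\Gamma\mathcal K)\ne0$, then $U$ exists and is unique. If $\Gamma^*$ is obtained from $\Gamma$ by replacing one $l_j$ by $l_j+1$, then*
$$\det(1-\Gamma^*\mathcal K)=U_{jj}(0)\,\det(1-\Gamma\mathcal K).$$

To recover the notation of [1], take $(l_j,c_j)=(k_j,\gamma_{(j-1)/2})$ for odd $j$ and $(l_j,c_j)=(k_j+1,-\gamma_{j/2})$ for even $j$, omitting $j=0$ if $k_0=\infty$.

*Proof.* Split a row of $U$ into blocks $(A,B)$, with prescribed value $(A^\infty,B^\infty)$ at infinity. The block $A$ jumps only on $\Sigma_2$, and $B$ only on $\Sigma_1$. By Plemelj's formula, the conditions on the row are equivalent to
$$B(u)=B^\infty+\int_{\Sigma_1}\frac{\phi(v)h(v)}{v-u}\frac{dv}{2\pi i},\qquad A_j(z)=A_j^\infty-\int_{\Sigma_2}\frac{u^{-l_j}\,g(u)\cdot B(u)}{u-z}\frac{du}{2\pi i},\qquad \phi=\sum_jc_jz^{l_j}A_j\big|_{\Sigma_1}.$$
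Identify $\phi\in L^2(\Sigma_1)$ with its sequence of Fourier coefficients. Substitute the first equation into the second and expand $1/(u-z)$ in powers of $z$. For $0<|z|\le1$ this gives
$$z^{l_j}A_j(z)=A_j^\infty z^{l_j}+\sum_{n\ge l_j}\big((\mathcal K\phi)_n-\beta_n\big)z^n,\qquad \beta_n=\int_{\Sigma_2}u^{-n-1}g(u)\cdot B^\infty\,\frac{du}{2\pi i}.$$
The third equation becomes $(1-\Gamma\mathcal K)\phi=\sum_jc_jA_j^\infty\delta_{l_j}-\Gamma\beta$, which has a unique solution in $\ell^2(\mathbb Z)$. So $U$ exists and is unique.

For the row indexed by $j$ we have $\beta=0$ and $\phi=c_j(1-\Gamma\mathcal K)^{-1}\delta_{l_j}$. Therefore
$$U_{jj}(0)=1+c_j\big(\mathcal K(1-\Gamma\mathcal K)^{-1}\delta_{l_j}\big)_{l_j}.$$
Finally, $1-\Gamma^*\mathcal K$ is $1-\Gamma\mathcal K$ plus the rank-one operator $\psi\mapsto c_j(\mathcal K\psi)_{l_j}\delta_{l_j}$. As in [1], the determinant formula for a rank-one perturbation finishes the proof. ∎
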